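\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lm}{\operatorname{LM}}
\newcommand{\lt}{\operatorname{LT}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ltd}{\mid_{lt}}

\title[Short proofs for pseudo-ASL Gr\"obner bases]{Short proofs for Gr\"obner bases in term-ordered commutative algebras, with application to minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grochow and Natarajan developed Gr\"obner bases inside a commutative algebra with a chosen basis of standard monomials. We give a one-page proof of their Buchberger criterion, for arbitrary submodules of free modules and arbitrary algebras of leading terms. It uses one equivalence relation and one induction. We also give short proofs that reduced and finite universal bases exist, that their order on bideterminants is a term order, and that the minors of size at least $r$ form a universal basis.

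Our proof of the criterion uses the associativity of the product of leading terms, which the original paper asserts in general. It holds in every domain. We show that it can fail in the presence of zerodivisors, and that the criterion can then fail too.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many commutative algebras have a natural basis of monomials that is not closed under multiplication. A basic example is the coordinate ring of matrices, with its basis of standard products of minors. Grochow and Natarajan \cite{GN} call such algebras \emph{pseudo-ASLs}, and build a Gr\"obner theory that works directly with the given basis. It depends on a term order and on an \emph{algebra of leading terms} $A_{lt}$, which specifies the products that may be used to cancel a leading term.

\subsection{Motivation}
The central theorem of that theory is a Buchberger criterion: a set is a Gr\"obner basis exactly when it is S-closed and Ann-closed. The correctness of the algorithms in \cite{GN} rests on it. Its proof \cite[\S5.3]{GN} is long because every product of monomials has a tail, and each tail must be rewritten and estimated. Our aim is a proof in which the tails never have to be written down.

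\subsection{Overview of our work}
Call two multiples of generators \emph{equivalent} if they are proportional modulo multiples of generators with smaller leading monomial. Then all multiples of one generator with a given leading monomial are equivalent, so tails disappear. Equivalence is also preserved by multiplication. S-closure makes any two permitted multiples with the same leading monomial equivalent, and Ann-closure makes every multiple equivalent to a permitted one. The criterion follows.

Since \cite{GN} presents several headline results, we also reprove its existence, uniqueness and universality theorems, and its term order and universal basis for bideterminants. We do not revisit its syzygy theorem, algorithms or Hilbert series computations. No result of \cite{GN} is used. Beyond basic facts on determinants and ordinary term orders, we need only Dickson's lemma, K\"onig's lemma and, for the application, the fact that standard bideterminants form a basis.

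One correction is necessary. The associativity of the generic algebra of leading terms is asserted for all term-ordered pseudo-ASLs in \cite[\S4.1.3]{GN}. We list it as a hypothesis of the criterion, because Appendix~\ref{app} gives an algebra in which both it and the criterion are false. Our other theorems do not need it.

\subsection{Comparison to related work}
\textbf{The criterion.} The proof in \cite{GN} runs a double induction for Ann-closure and another induction for S-closure. The latter expands cancelling terms into S-polynomials and tracks the errors made in multiplying them. The proof also draws on the theory of binomial ideals. We keep one of its ideas, the descent on a multiplier that \cite{GN} calls distance from compatibility. Working modulo smaller multiples of the generators is a classical device; see Buchberger \cite{Buc}, Bergman \cite{Ber} and Robbiano \cite{Rob}. Sweedler's theory for valuations, summarized in \cite[\S1]{Mos}, already allows several least common multiples, and is close to the case of a domain with $A_{lt}=A_{gen}$. What we add is that the same device handles Ann-closure, for every $A_{lt}$.

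\textbf{Universal bases.} The proof in \cite{GN} shows that there are finitely many leading ideals, and then compares reduced bases across orders and across algebras of leading terms. We use the classical branching argument behind the first step \cite[Ch.~1]{Stu}, arranged so that it produces the universal basis directly. For polynomial rings there is also a compactness proof; see \cite{Sik}.

\textbf{Bideterminants.} The term order is verified in \cite{GN} by a case analysis based on D\'esarm\'enien's leading term theorem \cite{Des}. We replace both by the substitution $X\mapsto YZ$ of Bruns, R\"omer and Wiebe \cite[\S3]{BRW}. Our only change is to insert a diagonal matrix, which lets an ordinary term order induce exactly the order of \cite{GN}. The argument for determinantal ideals is essentially \cite[Remark~3.4(c)]{BRW}.

\section{Preliminaries: monomials, leading terms and closure conditions}

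The definitions are those of \cite{GN}, in lighter notation. Throughout, $\F$ is a field.

\begin{definition}[Pseudo-ASL]
A \emph{pseudo-ASL} is a commutative $\F$-algebra $A$ with a finite generating set $H$ and a set of \emph{standard} monomials in $H$. This set contains $H$, is closed under taking divisors, and is an $\F$-basis of $A$.
\end{definition}

From now on, a monomial of $A$ means a standard one. The monomials of the free module $A^d$ are the vectors $me_i$, and ideals are the case $d=1$. We say that $me_i$ \emph{formally divides} $ne_i$ if each exponent of $m$ is at most the corresponding exponent of $n$.

Given a total order on monomials, $\lm$ and $\lt$ denote the leading monomial and the leading term. We put $\lm(0)=0$, below every monomial. For monomials $t\in A$ and $w\in A^d$, write
\[
t\circ w:=\lm(tw).
\]

\begin{definition}[Term order]
A \emph{term order} on $A$ is a total order on monomials with least element $1$, such that $\lm(fh)\prec\lm(gk)$ whenever $f\prec g$, $h\preceq k$ and both products are nonzero. A \emph{term order} on $A^d$ is a total order on monomials that restricts to a term order $\preceq_i$ on each $Ae_i\cong A$ and satisfies
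\begin{equation}\label{eq:mono}
v\prec w\ \Longrightarrow\ t\circ v\prec t\circ w\qquad\text{whenever both are nonzero.}
\end{equation}
We write $\lm_i$ and $\lt_i$ for leading monomials and terms in $A$ under $\preceq_i$.
\end{definition}

\begin{definition}[Algebra of leading terms]
An \emph{algebra of leading terms} is a pseudo-ASL $A_{lt}$, with the same $H$ and the same standard monomials, whose product $*$ satisfies $m*n\in\{0,\lt_i(mn)\}$ for all monomials $m,n$ and all $i$.
\end{definition}

Thus $t*w\in A_{lt}^d$, when nonzero, is a scalar multiple of $t\circ w$. In the \emph{discrete} algebra $A_{disc}$, every formally nonstandard product is zero. The \emph{generic} product, that of $A_{gen}$, is $m*n=\lt_i(mn)$.

Write $v\ltd w$ if $t*v$ is a nonzero scalar multiple of $w$ for some monomial $t$. The word \emph{minimal}, applied to monomials, refers to $\ltd$.

\begin{definition}[Gr\"obner basis]
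A set $G$ of nonzero elements of a submodule $M\subseteq A^d$ is a \emph{Gr\"obner basis} of $M$ if each nonzero $f\in M$ has $\lm(g)\ltd\lm(f)$ for some $g\in G$. It is \emph{reduced} if its elements are monic and $\lm(g)$ lt-divides no monomial of any other element of $G$. It is \emph{universal} if it is a Gr\"obner basis for every choice of $(\preceq,A_{lt})$.
\end{definition}

The first condition says precisely that the leading terms of $G$ and those of $M$ generate the same submodule of $A_{lt}^d$.

Fix a set $G\subseteq A^d\setminus\{0\}$. A pair $(m,g)$, with $m$ a monomial and $g\in G$, is \emph{compatible} if $m*\lm(g)\ne0$. We then call $mg$ a \emph{compatible product}. A \emph{standard expression} for $f$ writes $f$ as a linear combination of compatible products with leading monomials $\preceq\lm(f)$. (In \cite{GN} this is a standard expression with remainder zero.)

\begin{definition}[S-closed]
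$G$ is \emph{S-closed} if the following holds for all $g,g'\in G$ and each minimal common lt-multiple $l$ of $\lm(g)$ and $\lm(g')$. If $a,a'$ are the terms with $a*\lt(g)=l=a'*\lt(g')$, then $ag-a'g'$ has a standard expression.
\end{definition}

\begin{definition}[Ann-closed]\label{def:ann}
$G$ is \emph{Ann-closed} if there is a set $P$ of compatible pairs, containing every $(1,g)$, with the following property. Let $(m,g)\in P$ with $\lm(g)\in Ae_i$, and let $s$ be minimal among the monomials with $s*m*\lm(g)=0$. If $sm\neq0$, then $\lm_i(sm)\,g$ has a standard expression using only pairs from $P$.
\end{definition}

\begin{remark}
In \cite{GN} one records the chosen expressions as a set of syzygies. Our $P$ consists of the pairs occurring in them, together with the pairs $(1,g)$. The case $m=1$ is the first clause of the definition there, and the other pairs give its second clause. We do not require $(\lm_i(sm),g)$ to be incompatible, and neither does the algorithm in \cite[\S6.3]{GN}.
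\end{remark}

\section{Main results and roadmap}

The associativity of the generic product gives the identity
\begin{equation}\label{eq:star}
\lm_i(rs)\circ w=r\circ(s\circ w)\qquad\text{for all monomials } r,s\in A,\ w\in Ae_i, \tag{$\star$}
\end{equation}
where $0\circ w=r\circ0=0$. So \eqref{eq:star} holds whenever $A_{gen}$ is an algebra for each $\preceq_i$. In a domain, both sides equal $\lm(rsw)$ by Lemma~\ref{lem:prod} below.

\begin{theorem}[Buchberger criterion; {\cite[\S5.3]{GN}}]\label{thm:main}
Fix $(A^d,\preceq,A_{lt})$ satisfying \eqref{eq:star}. Let $G\subseteq A^d$ be such that $a\lm(g)\ne0$ for all $g\in G$ and all nonzero $a\in A$. Then $G$ is a Gr\"obner basis of $\langle G\rangle$ if and only if it is S-closed and Ann-closed.
\end{theorem}

\begin{theorem}[Reduced and universal bases; {\cite[\S4]{GN}}]\label{thm:exist}
Let $A$ be a pseudo-ASL and $M\subseteq A^d$ a submodule.
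\begin{enumerate}
\item For each $(\preceq,A_{lt})$, $M$ has a unique reduced Gr\"obner basis, and it is finite.
\item $M$ has a finite universal Gr\"obner basis.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bideterminants; {\cite[\S\S7.2, 7.4]{GN}}]\label{thm:bd}
Let $X$ be a generic matrix, and give $\F[X]$ the basis of standard bideterminants.
\begin{enumerate}
\item The order of Definition~\ref{def:bdorder} is a term order.
\item For every $r\geq1$, the minors of size at least $r$ form a universal Gr\"obner basis of the ideal $I_r$ generated by the $r$-minors.
\end{enumerate}
\end{theorem}

Section~\ref{sec:theory} proves three elementary lemmas and Theorem~\ref{thm:exist}. Section~\ref{sec:crit} proves Theorem~\ref{thm:main} from those lemmas. Section~\ref{sec:bd} proves Theorem~\ref{thm:bd}.

\section{Theory}\label{sec:theory}

\subsection{Core lemmas}
Dickson's lemma says that in any infinite sequence of monomials, some term formally divides a later one.

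\begin{lemma}\label{lem:order}
Formal divisibility implies $\ltd$, which is transitive and implies $\preceq$. The order $\preceq$ is a well-order. Any set of monomials has finitely many minimal elements, and each of its members is an lt-multiple of one of them.
\end{lemma}

\begin{proof}
If $v$ formally divides $w$, the formal quotient $t$ is standard and $t*v=w$. Transitivity follows from the associativity of $*$. If $t\ne1$ and $t\circ v\neq0$, then $1\prec_i t$ gives $v\prec t\circ v$, where $v\in Ae_i$. Dickson's lemma now excludes both infinite descending chains for $\preceq$ and infinite antichains for $\ltd$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $\lm(f)=w\in Ae_i$, with $f\neq0$.
\begin{enumerate}
\item If $t\circ w\ne0$, then $\lm(tf)=t\circ w$, and $\lm(tf')\prec t\circ w$ whenever $\lm(f')\prec w$.
\item If $0\neq a\in A$ and $t\circ w\ne0$ for each monomial $t$ of $a$, then
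\[
\lm(af)=\max_t\lm(tf)=\lm_i(a)\circ w.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:mono} term by term. For (2), the monomials $\lm(tf)=t\circ w$ increase strictly with $t$ under $\preceq_i$, so the largest cannot cancel.
\end{proof}

Part (2) also shows that it makes no difference whether a standard expression is bounded term by term, as here, or after collecting the coefficient of each $g$, as in \cite{GN}.

\begin{lemma}[Division]\label{lem:div}
Every $f\in A^d$ is the sum of a linear combination of compatible products with leading monomials $\preceq\lm(f)$ and a remainder with no monomial lt-divisible by any $\lm(g)$, $g\in G$. Hence $G\subseteq M$ is a Gr\"obner basis of $M$ if and only if every element of $M$ has a standard expression.
\end{lemma}

\begin{proof}
If some $\lm(g)$ lt-divides $\lm(f)$, cancel $\lt(f)$ by a scalar multiple of a compatible product. Otherwise move $\lt(f)$ to the remainder. Repeat; this stops because $\preceq$ is a well-order.

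If $f\in M$, the remainder lies in $M$, so it is zero when $G$ is a Gr\"obner basis. Conversely, a standard expression for $f\ne0$ contains a compatible product $mg$ with $\lm(mg)=\lm(f)$, and then $\lm(g)\ltd\lm(f)$.
\end{proof}

\subsection{Reduced bases}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(1)]
Let $L=\{\lm(f):0\neq f\in M\}$, and let $N$ be the span of the monomials outside $L$. Clearly $M\cap N=0$, and division by $M\setminus\{0\}$ gives $A^d=M\oplus N$. For $w\in L$, let $g_w$ be the unique element of $M\cap(w+N)$. Its leading monomial lies in $L$, so equals $w$. Since $L$ is closed under lt-multiples by Lemma~\ref{lem:prod}, the finite set $\{g_w:w\text{ minimal in }L\}$ is a reduced Gr\"obner basis.

In any reduced basis, the leading monomials are the minimal elements of $L$, each occurring once. A nonleading monomial of a basis element $g$ is lt-divisible neither by $\lm(g)$, which is larger, nor by the other leading monomials. It therefore lies outside $L$, and $g=g_{\lm(g)}$.
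\end{proof}

\subsection{Universal bases}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(2)]
We build a tree whose nodes are finite sequences of monomials, starting from the empty sequence. At a node $(w_1,\dots,w_k)$, choose if possible a nonzero $f\in M$ with no monomial formally divisible by any $w_j$. Label the node by $f$, and give it a child $(w_1,\dots,w_k,w)$ for each monomial $w$ of $f$. If there is no such $f$, the node is a leaf. Every branch is finite by Dickson's lemma, so the tree is finite by K\"onig's lemma. Let $U$ be the set of labels.

Given $(\preceq,A_{lt})$, walk from the root, always appending the leading monomial of the current label, until a leaf $(w_1,\dots,w_k)$ is reached. Divide any element of $M$ by the labels on this path. The remainder lies in $M$ and has no monomial formally divisible by a $w_j$. It is zero because we are at a leaf. So these labels, and hence $U$, form a Gr\"obner basis.
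\end{proof}

\section{The Buchberger criterion}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is a Gr\"obner basis, every element of $\langle G\rangle$ has a standard expression. So $G$ is S-closed, and it is Ann-closed with $P$ the set of all compatible pairs.

Conversely, suppose that $G$ is S-closed and Ann-closed. A \emph{multiple} will mean a nonzero vector $ag$ with $a\in A$ and $g\in G$. For a monomial $\delta$, let $W_\delta$ be the span of the multiples with leading monomial $\prec\delta$. For nonzero $p,q\in A^d$, define
\[
p\sim q\quad\Longleftrightarrow\quad \lm(p)=\lm(q)=:\delta\ \text{ and }\ p\in\F q+W_\delta .
\]
The coefficient of $q$ is necessarily nonzero, so this is an equivalence relation. It obeys two rules.
\begin{itemize}
\item[(R1)] Two multiples of the same $g$ with the same leading monomial are equivalent.
\item[(R2)] If $p\sim q$ and $t\circ\lm(p)\neq0$, then $tp\sim tq$.
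\end{itemize}
For (R1), cancelling the leading terms leaves zero or a smaller multiple of $g$. For (R2), Lemma~\ref{lem:prod}(1) gives $tW_\delta\subseteq W_{t\circ\delta}$.

\emph{Step 1: compatible products with the same leading monomial are equivalent.}

Let $mg$ and $m'g'$ be compatible products with leading monomial $\delta$. Then $\delta$ is a common lt-multiple of $\lm(g)$ and $\lm(g')$, so $\delta=t\circ l$ for a minimal common lt-multiple $l$ and a monomial $t$. The corresponding vector $ag-a'g'$ has leading monomial $\prec l$ and has a standard expression, so it lies in $W_l$. Thus $ag\sim a'g'$. By (R1), (R2) and (R1),
\[
mg\sim tag\sim ta'g'\sim m'g'.
\]
It follows that a nonzero vector with a standard expression is equivalent to one of the products in that expression, namely any one with the largest leading monomial.

\emph{Step 2: every multiple is equivalent to a compatible product.}

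Let $ag$ be a multiple, with $\lm(g)\in Ae_i$. By the hypothesis on $\lm(g)$, Lemma~\ref{lem:prod}(2) and (R1) give
\begin{equation}\label{eq:drop}
ag\sim\lm_i(a)\,g.
\end{equation}
Since $(1,g)\in P$, it suffices to prove the following statement.
\begin{quote}
If $(m,g)\in P$, $w=\lm(mg)$, and $t$ is a monomial with $t\circ w\neq0$, then $tmg$ is equivalent to a compatible product.
\end{quote}
We use induction on $t$ under $\preceq_1$, for all pairs at once. Note that $w$ is a scalar multiple of $m*\lm(g)$.

If $t*w\ne0$, then $t*m$ is a scalar multiple of $\lm_i(tm)$. So $(\lm_i(tm),g)$ is compatible, and \eqref{eq:drop} finishes the proof.

If $t*w=0$, write $t$ as a scalar multiple of $r*s$, where $s$ is minimal among the monomials with $s*w=0$. Then $s\neq1$, so $r\prec_1t$. By \eqref{eq:star},
\begin{equation}\label{eq:assoc}
r\circ(s\circ w)=t\circ w\neq0.
\end{equation}
In particular $\lm(smg)=s\circ w\ne0$. By \eqref{eq:drop}, Ann-closure and Step~1,
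\[
smg\sim\lm_i(sm)\,g\sim m'g'\qquad\text{for some }(m',g')\in P.
\]
By \eqref{eq:assoc}, the multiples $tmg$ and $rsmg$ have the same leading monomial, so (R1) and (R2) give
\[
tmg\sim rsmg\sim rm'g'.
\]
The induction hypothesis applies to $r$ and $(m',g')$, again by \eqref{eq:assoc}. This completes Step~2.

\emph{Step 3: conclusion.}

Let $0\ne f\in\langle G\rangle$. Write $f$ as a sum of multiples so that their largest leading monomial $\delta$ is as small as possible. Then $f\notin W_\delta$. By Steps 1 and 2, all multiples with leading monomial $\delta$ are equivalent to a single compatible product $mg$. Hence $f\in c\,mg+W_\delta$ for a scalar $c$, and $c\neq0$. Therefore $\lm(f)=\lm(mg)$, which is lt-divisible by $\lm(g)$.
\end{proof}

When $A$ is a domain and $A_{lt}=A_{gen}$, no product of monomials vanishes. Ann-closure is then vacuous, and S-closure alone is the criterion.

\section{Application to bideterminants}\label{sec:bd}

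\subsection{Background}
Let $X$ be an $n_1\times n_2$ matrix of indeterminates, and let $H$ be its set of minors. Record a product of minors as a pair of tableaux $(R\mid C)$. The $j$-th columns of $R$ and $C$ list the increasing row and column indices of the $j$-th minor, and larger minors come first. The list $\lambda$ of column heights is the \emph{shape}. The product is \emph{standard} if its factors can be arranged so that all rows of $R$ and $C$ weakly increase. The standard products form an $\F$-basis of $\F[X]$ \cite{DRS}, so they make it a pseudo-ASL.

\begin{definition}[\cite{GN}]\label{def:bdorder}
Compare two standard bideterminants by the first of these tests that distinguishes them.
\begin{enumerate}
\item The one of smaller degree is smaller.
\item The one with lexicographically larger shape is smaller.
\item Read $R$ and then $C$, row by row from left to right. The one with the lexicographically larger word is smaller.
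\end{enumerate}
\end{definition}

\subsection{The term order}
Put $\nu=\min(n_1,n_2)$. Take generic matrices $Y$ and $Z$ of sizes $n_1\times\nu$ and $\nu\times n_2$, and new variables $\tau_1,\dots,\tau_\nu$. Define
\[
\varphi\colon\F[X]\to\F[\tau,Y,Z],\qquad X\mapsto Y\operatorname{diag}(\tau_1,\dots,\tau_\nu)\,Z.
\]
Order the ordinary monomials of the target as follows. First compare their $\tau$-parts in the degree reverse lexicographic order with $\tau_1>\dots>\tau_\nu$. Break ties lexicographically, listing the variables in decreasing order by reading $Y$ column by column and then $Z$ row by row. Write $\ini$ for the leading monomial in this order, and put $\mu(f)=\ini\varphi(f)$.

\begin{lemma}\label{lem:mu}
If $f=(R\mid C)$ is standard and its $k$-th row has length $\rho_k$, then
\begin{equation}\label{eq:mu}
\mu(f)=\prod_k\Bigl(\tau_k^{\rho_k}\prod_{a\in\text{row $k$ of }R}y_{ak}\prod_{b\in\text{row $k$ of }C}z_{kb}\Bigr).
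\end{equation}
On standard bideterminants, $f\prec g$ implies $\mu(f)<\mu(g)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the $k$-minor with rows $\alpha$ and columns $\beta$ maps to
\begin{equation}\label{eq:cb}
\sum_{|K|=k}\det Y_{\alpha,K}\,\det Z_{K,\beta}\prod_{j\in K}\tau_j .
\end{equation}
The largest $\tau$-part comes from $K=\{1,\dots,k\}$, and each determinant leads with its diagonal. Multiplying over the factors of $f$ gives \eqref{eq:mu}.

Now go through the three tests. The degree of $f$ is the $\tau$-degree of $\mu(f)$. In a fixed degree, the lexicographically larger shape has the larger $\rho_k$ at the last $k$ where the row lengths differ, so it has the smaller $\tau$-part. For equal shapes, consider the first row that differs. The lexicographically larger row has fewer copies of the least entry whose multiplicities differ, so it gives the smaller monomial.
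\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd}(1)]
By the lemma, $\mu(F)=\mu(\lm F)$ for every nonzero $F\in\F[X]$. For standard $f$ and $h$ we thus have $\mu(\lm(fh))=\mu(f)\mu(h)$. Both term order axioms now follow from the same axioms in $\F[\tau,Y,Z]$.
\end{proof}

\subsection{Universal bases for determinantal ideals}

\begin{proof}[Proof of Theorem~\ref{thm:bd}(2)]
Minors of size at least $r$ lie in $I_r$ by Laplace expansion. Let $F\in I_r$, and delete from its standard expansion all terms that have such a minor as a factor. What remains is some $F'\in I_r$.

By \eqref{eq:cb}, $\varphi(I_r)$ lies in the monomial ideal $(\tau_r,\dots,\tau_\nu)$. If $F'\neq0$, then $\mu(\lm F')=\mu(F')$ therefore involves some $\tau_k$ with $k\ge r$. By \eqref{eq:mu}, $\lm F'$ has a column of height at least $r$, a contradiction. So $F'=0$.

Thus every monomial of $F$ is formally divisible by a minor of size at least $r$. Each minor is its own leading monomial in every order, and formal divisibility implies $\ltd$ for every $A_{lt}$.
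\end{proof}

\section{Future directions and open questions}

It is suggested in \cite[\S5.3.1]{GN} that a modified Ann-closure might remove the non-zerodivisor hypothesis. Appendix~\ref{app} shows that a general criterion needs a modification even under that hypothesis. The trouble there is that a lower term of $sm$ can survive a multiplication that kills $\lm_i(sm)$.

\begin{open}
If Definition~\ref{def:ann} asks for a standard expression of $smg$ in place of $\lm_i(sm)\,g$, which hypotheses of Theorem~\ref{thm:main} can be dropped?
\end{open}

\appendix

\section{The criterion fails without associativity}\label{app}

This example is not used in any proof above. It shows that \eqref{eq:star} cannot be deleted from Theorem~\ref{thm:main}, even for $d=1$. Throughout, $i\in\{1,2\}$ and $j=3-i$.

\textbf{The algebra.} Let $B=\F[u_1,u_2,v]$. Let $C$ be the quotient of $\F[y_1,y_2,\sigma_1,\sigma_2,\kappa_1,\kappa_2]$ by $y_1^2\sigma_1-y_2^2\sigma_2$ and by all monomials that divide none of the $y_i^2\sigma_i$ or $\kappa_i$. It has the basis $1,\ y_i,\ y_i^2,\ \sigma_i,\ y_i\sigma_i,\ \kappa_i,\ \omega$, where $\omega=y_i^2\sigma_i$. Let $A\subseteq B\otimes C$ be the subalgebra
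\[
A=B\oplus(u_1,u_2)\omega\oplus\bigoplus_i\Bigl(By_i\oplus By_i^2\oplus(u_1,u_2)\sigma_i\oplus(u_1,u_2)y_i\sigma_i\oplus(u_j,v)\kappa_i\Bigr).
\]
Let $H$ consist of $u_i$, $v$, $y_i$ and
\[
s_i=u_j\sigma_i,\quad m_i=u_i\sigma_i,\quad K_i=v\kappa_i,\quad L_i=u_j\kappa_i,\quad k_i=y_im_i-K_i,\quad z=u_1u_2\omega .
\]
With $p$ ranging over the monomials of $B$, declare the following to be standard:
\[
p,\ \ py_i,\ \ py_i^2,\ \ pm_i,\ \ pk_i,\ \ pL_i,\ \ pz;\qquad py_i^bs_i\ \ (0\le b\le2,\ u_i\nmid p);\qquad pK_i\ \ (u_j\nmid p).
\]
This set is closed under divisors. With $py_im_i$ in place of $pk_i$, it is the evident monomial basis of the displayed sum. The replacement is unitriangular, so $A$ is a pseudo-ASL.

\textbf{The order.} Give $u_1,u_2,v,y_1,y_2,\omega$ positive real degrees that are linearly independent over $\mathbb{Q}$, with $\deg\omega$ large. Define the remaining degrees by $\deg(y_i^2\sigma_i)=\deg\omega$ and $\deg K_i=\deg(y_im_i)$. All standard monomials are homogeneous. The only ties in degree are between $pk_i$ and the standard monomial equal to $pK_i$ in $A$. Order by degree, breaking these ties by $pk_i\prec pK_i$.

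To check that this is a term order, let $f\prec g$ and $h\preceq h'$, with $fh$ and $gh'$ nonzero. Degrees give $\lm(fh)\prec\lm(gh')$ unless $f=pk_i$, $g=pK_i$ and $\deg h=\deg h'$. In that case $gh'\neq0$ forces $h'\in B$. Hence $h=h'$, and $phk_i\prec phK_i$ as required.

Identity \eqref{eq:star} fails, since $y_i^2\circ m_i\ne0$ while $y_i\circ(y_i\circ m_i)=y_i\circ K_i=0$.

\textbf{The set $G$.} Take $A_{lt}=A_{disc}$ and $G=\{u_1,u_2,v\}$. These are non-zerodivisors, because $B\otimes C$ is free over $B$. All S-polynomials are zero, so $G$ is S-closed.

For Ann-closure, let $P$ consist of the pairs $(1,g)$, $(m_i,u_j)$ and $(L_i,v)$. In $A_{disc}$, the element $v$ has no annihilating monomial, and the minimal ones for $u_i$ are $s_i$ and $K_j$. The required standard expressions are
\[
s_iu_i=m_iu_j,\qquad K_iu_j=L_iv.
\]
The minimal annihilating monomials of $m_iu_j$, and of $L_iv$, are the elements of $H\setminus G$. Their products in $A$ with $m_i$ or $L_i$ all vanish, except for $y_im_i=K_i+k_i$. This has leading monomial $K_i$, and we have already given a standard expression for $K_iu_j$. So $G$ is Ann-closed, and every product for which an expression was required is incompatible.

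However, $z=y_1^2s_1u_1$ lies in $\langle G\rangle$. It is an element of $H\setminus G$, so no element of $G$ divides it in $A_{disc}$. Thus $G$ is not a Gr\"obner basis.

\end{document}
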